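\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}

\title{Center-Transversal Lines in 3D, for the Price of One Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{center-transversal line} of two finite sets in $\bbR^3$ is a line such that every closed half-space containing it holds at least a third of each set. One always exists, by a theorem of Dol'nikov and of \v{Z}ivaljevi\'c and Vre\'cica. The fastest previous algorithm, from 2006, finds one for $n$ points in time $O(n^{1+\varepsilon}\kappa(n)^2)=O(n^{6+\varepsilon})$, where $\kappa(n)$ is the largest complexity of a level in an arrangement of $n$ planes.

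We give a deterministic algorithm whose running time is $\kappa(n)$ up to polylogarithmic factors, hence $O^*(n^{5/2})$. It is a binary search guided by a winding number. The main new ingredient is that, as the direction of projection runs around a circle, a centerpoint of the projected set can be followed with only $O(\kappa(n))$ changes.
\end{abstract}

\section{Introduction}

Two classical theorems locate the middle of a collection of points. The \emph{Ham-Sandwich Theorem} provides a hyperplane that bisects $d$ given sets in $\bbR^d$. The \emph{Centerpoint Theorem} provides, for one set $P$, a point such that every closed half-space containing it holds at least $|P|/(d+1)$ points of $P$. Dol'nikov and, independently, \v{Z}ivaljevi\'c and Vre\'cica showed that these are the two ends of a single statement.

\begin{theorem}[\cite{Dol,ZV}]\label{thm:ctt}
Let $0\le k<d$ and let $P_0,\dots,P_k\subset\bbR^d$ be finite. There is a $k$-flat such that every closed half-space containing it holds at least $|P_i|/(d-k+1)$ points of each $P_i$.
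\end{theorem}

The first case that is neither a centerpoint nor a ham-sandwich cut is $d=3$, $k=1$, where the flat is called a \emph{center-transversal line}. We study the cost of finding one. \emph{General position} will mean that no four points of the same set are coplanar.

\begin{problem}\label{prb}
Given sets $R,B\subset\bbR^3$ in general position, with $n$ points in total, compute a center-transversal line of $R$ and $B$.
\end{problem}

The natural yardstick is $\kappa(n)$, the maximum complexity of a level in an arrangement of $n$ planes in $\bbR^3$. It grows slightly faster than $n^2$~\cite{Toth} and is $O(n^{5/2})$, by Sharir, Smorodinsky, and Tardos~\cite{SST}. We write $O^*(\cdot)$ for bounds that omit polylogarithmic factors.

The neighboring cases of Theorem~\ref{thm:ctt} have long had fast algorithms. Jadhav and Mukhopadhyay~\cite{JM} find a planar centerpoint in linear time. Chan~\cite{Chan04} finds a deepest point in $\bbR^3$ in $O(n^2)$ expected time. Lo, Matou\v{s}ek, and Steiger~\cite{LMS} find a ham-sandwich cut in $\bbR^3$ at roughly the cost of constructing a planar level.

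Problem~\ref{prb} has been much more expensive. Agarwal, Cabello, Sellar\`es, and Sharir~\cite{ACSS} reduced the running time from about $n^{12}$ to $O(n^{1+\varepsilon}\kappa(n)^2)=O(n^{6+\varepsilon})$, and gave a linear-time approximation algorithm. To our knowledge their exact bound has not been improved. (Center transversals of polytopal measures were recently treated by semialgebraic methods in~\cite{BDM}.) The bound of~\cite{ACSS} is the same as their bound for a \emph{deepest} line, and it would be at least $n^5$ whatever the true order of $\kappa(n)$. This leaves the question whether the existence theorem can be exploited to find a single solution substantially faster. We show that it can.

\begin{theorem}[Algorithm]\label{thm:main}
A center-transversal line of two sets in general position in $\bbR^3$, with $n$ points in total, can be computed deterministically in time $O^*(\kappa(n))$, hence $O^*(n^{5/2})$.
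\end{theorem}

As is customary for such problems, we work in a real RAM that solves semialgebraic problems of constant size in constant time. The algorithm rests on the following result about moving centerpoints, a subject studied earlier in~\cite{ABGGH}.

\begin{theorem}\label{thm:kinetic}
Let $P\subset\bbR^3$ be a set of $n$ points in general position, with $n$ larger than an absolute constant. All but finitely many circles of latitude on the sphere of directions can be cut into $O(\kappa(n))$ intervals with the following property. For each interval there are two lines, each through two points of $P$, whose projections cross at a centerpoint of the projection of $P$ for every direction in the interval. The intervals and lines can be computed in time $O^*(\kappa(n))$.
\end{theorem}

Our method comes from the eight-partition algorithm of Aronov, Basit, Ramesh, Tasinato, and Wagner~\cite{ABRTW}. They first bisect the input. Because the two halves are separated, the remaining cuts are confined to a monotone curve, a phenomenon that goes back to Megiddo~\cite{Meg85}. What is left is a map from a two-parameter domain to the plane, given by alternating sums. They find a zero of this map by halving the domain while keeping a nonzero winding number on its boundary (compare~\cite{HPV} for planar fixed points).

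We use both steps, in a setting where the input is not separated and the map is set-valued. Our two parameters describe the direction of the line, and our map is the difference between centerpoints of the two projections. As centerpoints we take the centers of six-partitions by three concurrent halving lines~\cite{BB,Ceder}; see~\cite{Bukh,RS} for other uses and an algorithm. Each of the three lines separates the set, so an alternating sum essentially determines the other two from it. Consequently only $O(\kappa(n))$ triples of halving lines matter along a circle of directions, about as many as there are halving lines.

We do not prove that Theorem~\ref{thm:main} is optimal. In particular, it remains open whether Problem~\ref{prb} can be solved in subquadratic time, without constructing a level.

\section{The topological result}

\subsection{Notation and preliminaries}

\paragraph{Walls and traces.}
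For $a\in(-\pi/2,\pi/2)$ and $t\in\bbR/2\pi\bbZ$, consider the orthonormal frame
\[
u=(\cos a\cos t,\cos a\sin t,\sin a),\quad
\mathbf e_1=(-\sin t,\cos t,0),\quad
\mathbf e_2=(-\sin a\cos t,-\sin a\sin t,\cos a).
\]
We project along $u$ by $p\mapsto(p\cdot \mathbf e_1,p\cdot \mathbf e_2)$. For computation, angles are encoded by the tangents of their halves, which makes everything rational. Let $C_P(a,t)$ be the set of centerpoints of the projection of $P$, counted with multiplicity. It is compact and convex, and a limit of centerpoints is a centerpoint of the limiting projection (Lemma~\ref{lem:closed}). A line parallel to $u$ solves Problem~\ref{prb} exactly when it projects into $C_R(a,t)\cap C_B(a,t)$.

The circle of directions with a fixed $a$ is a \emph{wall}, and we think of $t$ as time. A \emph{trace} on a wall is a pair of functions $r(t)\in C_R(a,t)$ and $b(t)\in C_B(a,t)$ that have finitely many discontinuities and have one-sided limits there. Filling each jump with a segment turns $r-b$ into a closed curve, the \emph{loop} of the trace. By closedness and convexity, every point of the loop is a difference of two centerpoints for one direction. So a loop through the origin yields a solution, and any other loop has a winding number about the origin.

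\begin{lemma}\label{lem:poles}
Suppose that no center-transversal line is vertical. Then every trace has winding number $-1$ if $a$ is close enough to $\pi/2$, and $+1$ if $a$ is close enough to $-\pi/2$.
\end{lemma}
\begin{proof}
The two sets of centerpoints of the vertical projections are disjoint. Hence there is a vector $v=(\cos t_0,\sin t_0,0)$ with $v\cdot(r-b)>0$ for all their points $r$ and $b$. By closedness, the same holds for $u$ near either pole, with $r$ and $b$ viewed as vectors in $u^\perp$. The loop therefore has positive scalar product with the curve $(v\cdot \mathbf e_1,v\cdot \mathbf e_2)=(-\sin(t-t_0),-\sin a\cos(t-t_0))$. The two have the same winding number, namely $-\operatorname{sign}a$.
\end{proof}

\paragraph{The windmill.}
We next set up a weighted form of Lov\'asz's rotating halving line~\cite{Lov}. For the rest of this section, $Q$ is a planar set of $n\ge n_0$ points, where $n_0$ is a sufficiently large absolute constant. Give one point weight $w(p)=1$ and all others weight $2$. The total weight $W=2n-1$ is odd.

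A line is \emph{balanced} if each of its open sides has weight less than $W/2$. For each angle $\theta$ there is exactly one balanced oriented line $\ell(\theta)$ with direction $\theta$. It contains a point of $Q$ and depends continuously on $\theta$. We assume that $Q$ is \emph{regular}: no balanced line contains three points, counted with multiplicity.

In a regular set no two points coincide. Indeed, every point $p$ lies on a balanced line, because the heavy side of a line rotating about $p$ would otherwise be unable to switch during a half-turn. If $p$ were double, we could rotate that line about $p$ until it met a third point.

A \emph{state} is a pair $\sigma=(\theta,s)$, where $s\colon Q\to[-1,1]$ equals $1$ to the left of $\ell(\theta)$, equals $-1$ to its right, and satisfies $\sum_p w(p)s(p)=0$. We write $s_\sigma$ for $s$, and $-\sigma$ for $(\theta+\pi,-s)$. The states form a circle made of two kinds of alternating pieces.
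\begin{itemize}
\item On an \emph{arc}, the line rotates about one point, the \emph{pivot}, and $s$ is constant. The pivot has $s=\pm1/2$ if its weight is $2$, and $s=0$ if its weight is $1$.
\item On an \emph{edge}, the line is fixed and passes through two points, $p$ and then $q$. The function $s$ changes affinely from that of the preceding arc to that of the following arc. Here $w(q)s(q)$ strictly decreases and $w(p)s(p)$ increases by the same amount.
\end{itemize}
We also use the word edge for the oriented line and for the segment $pq$. Consecutive edges share the pivot of the arc between them. The cyclic sequence of arcs and edges, with their functions $s$, is the \emph{windmill} of $Q$.

A state $(\theta',s')$ is \emph{after} $(\theta,s)$, and the latter is \emph{before} the former, if $\theta<\theta'<\theta+\pi$. An edge \emph{straddles} $\sigma$ if $s_\sigma$ takes different values at its two points. In that case the segment meets the line of $\sigma$. Following~\cite{ABRTW}, we compare two cuts by an alternating sum,
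\[
X(\sigma,\sigma')=\sum_{p\in Q}w(p)\,s_\sigma(p)\,s_{\sigma'}(p).
\]

\begin{observation}\label{obs:X}
\begin{enumerate}[(i)]
\item $X$ is symmetric and continuous, and $X(\sigma,-\sigma')=-X(\sigma,\sigma')$. In each argument it is constant on arcs and affine on edges, and it changes by at most $8$ along an edge. Its value on a pair of arcs lies in $\frac12\bbZ$.
\item As $\sigma'$ runs forward through the states after $\sigma$, the value $X(\sigma,\sigma')$ decreases weakly from $W-O(1)$ to $-W+O(1)$. It decreases strictly exactly along the edges that straddle $\sigma$. The same holds as $\sigma'$ runs backward through the states before $\sigma$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (i) and the extreme values in (ii) are immediate from the definitions. Let $pq$ be an edge after $\sigma$. Going from $p$ to $q$ moves toward the left side of the line of $\sigma$, so $s_\sigma(q)\ge s_\sigma(p)$. Along the edge, $X(\sigma,\cdot)$ changes by a positive multiple of $s_\sigma(p)-s_\sigma(q)$. The backward statement is the mirror image.
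\end{proof}

\subsection{The main topological result}

Fix the two targets $\xi_-=W/3+\sqrt2/4$ and $\xi_+=W/3+\sqrt3/4$. Let $\Psi^+(\sigma)$ be the set of states $\sigma'$ after $\sigma$ with $X(\sigma,\sigma')=\xi_+$. Let $\Psi^-(\sigma)$ be the set of states $\sigma'$ before $\sigma$ with $X(\sigma,\sigma')=\xi_-$. By Observation~\ref{obs:X}, both are nonempty closed intervals. A \emph{tripod} is a triple $(\sigma_1,\sigma_2,\sigma_3)$ with $\sigma_1\in\Psi^-(\sigma_2)$ and $\sigma_3\in\Psi^+(\sigma_2)$.

\begin{lemma}\label{lem:tripod}
The directions of a tripod satisfy $\theta_1<\theta_2<\theta_3<\theta_1+\pi$. If its three lines pass through a point $x$, then $x$ is a centerpoint of $Q$.
\end{lemma}
\begin{proof}
Every state $\sigma'$ with direction $\theta_1+\pi$ is after $\sigma_2$ and has $X(\sigma_2,\sigma')\le-\xi_-+8<\xi_+$. Monotonicity gives $\theta_3<\theta_1+\pi$.

Concurrent lines cut the plane into six closed sectors, and a closed half-plane $h\ni x$ contains two adjacent ones. Put $f_i=(1+s_{\sigma_i})/2$. Then $f_i$ vanishes to the right of line $i$, and $1-f_i$ vanishes to its left. By the symmetry between left and right, there are three unions of adjacent sectors to consider.

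The closed quadrant to the left of lines $1$ and $2$ has weight at least $\sum wf_1f_2=(W+\xi_-)/4>W/3$. The same argument applies to lines $2$ and $3$. The third union is the closed quadrant to the left of line $1$ and to the right of line $3$. The function $f_1(1-f_2)+f_2(1-f_3)$ is at most $1$ and vanishes outside it, so its weight is at least
\[
\frac{W-\xi_-}{4}+\frac{W-\xi_+}{4}>\frac W3-\frac14 .
\]
In all cases $2|h\cap Q|>W/3-1/4$. Hence $3|h\cap Q|>n-1$, that is, $|h\cap Q|\ge n/3$.
\end{proof}

For a triple $T$ of oriented lines, let $D(T)$ be the determinant of their homogeneous coordinate vectors; only its sign matters. For pairwise non-parallel lines, $D(T)=0$ means that they are concurrent. Reversing all three lines negates $D$.

Let $c$ be an absolute constant, to be fixed in the next proof. Call an edge $f$ a \emph{partner} of an edge $e$ if the two points of $f$ lie strictly on opposite sides of $e$, and $|X(\sigma,\sigma')-W/3|\le c$ for all $\sigma\in e$ and $\sigma'\in f$. Every partner of $e$ straddles the arcs adjacent to $e$, and so changes their sums by at least $1/2$. By monotonicity, \emph{each edge has $O(1)$ partners}. Whether $f$ is a partner of $e$ depends only on how the two oriented lines partition $Q$.

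The following is a discrete six-partition theorem, in which the candidates are chosen so that few of them can be concurrent.

\begin{theorem}\label{thm:stops}
The windmill determines a nonempty cyclic list of triples of edges, called \emph{stops}, ordered by their middle entries, with the following properties.
\begin{enumerate}[(i)]
\item Reversing the three edges of a stop gives a stop. Each edge is the middle entry of $O(1)$ stops.
\item Consecutive stops $T,T'$ agree in at least two entries. If $D(T)D(T')\le0$, then two such shared edges meet, as lines, at a centerpoint of $Q$.
\item If a stop has $D(T)=0$, then either its edges have a common endpoint, or each of them has the other two, suitably oriented, as partners.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Step 1: Special states.}
Suppose that $\Psi^+(\sigma)$ is a single state. Then this state is interior to an edge $e^+(\sigma)$ that straddles $\sigma$. By continuity, $e^+$ is constant near $\sigma$.

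Otherwise call $\sigma$ \emph{forward-special}. Then $\Psi^+(\sigma)$ is a union of arcs and edges that begins and ends with an arc. It lies between two edges $f$ and $f'$ that straddle $\sigma$. For each arc $j$ in $\Psi^+(\sigma)$, the value $X(\sigma,j)=\xi_+$ is irrational. So $\sigma$ is interior to an edge $e$ along which $X(\cdot,j)$ strictly increases. Applying this to the first and last arcs of $\Psi^+(\sigma)$ shows that $e^+=f$ just before $\sigma$ and $e^+=f'$ just after it.

The position $\lambda\in(0,1)$ of $\sigma$ on $e$ satisfies $(1-\lambda)\alpha+\lambda\beta=\xi_+$ for some $\alpha,\beta\in\frac12\bbZ$ with $0<\beta-\alpha\le8$. This leaves $O(1)$ possibilities for $\lambda$, all in $\bbQ(\sqrt3)\setminus\bbQ$.

Define $e^-(\sigma)$ and \emph{backward-special} states in the same way from $\Psi^-$. Their positions lie in $\bbQ(\sqrt2)\setminus\bbQ$, so no state is special in both senses. Special states exist, since $e^+(\sigma)$ must change as $\sigma$ goes around the circle.

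\smallskip\noindent
\textbf{Step 2: Stops.}
A special state $\sigma$ on an edge $e$ contributes two stops. They are the triples $(e^-,e,e^+)$, with $e^\pm$ evaluated just before $\sigma$ and just after $\sigma$. Property (i) follows from Step~1 and from $X(-\sigma,-\sigma')=X(\sigma,\sigma')$.

Consider the two stops of one special state, say a forward-special one. Keep $\sigma_2=\sigma$ and $\sigma_1\in\Psi^-(\sigma)$ fixed, and move $\sigma_3$ through $\Psi^+(\sigma)$. This joins the two stops through tripods, and only the third line moves. Between two consecutive special states, $e^-$ and $e^+$ are constant. So the corresponding stops are joined through tripods in which only the middle line moves.

In either case, if $D(T)D(T')\le0$, then some tripod on the way has $D=0$. Its lines meet where the two fixed lines do, and Lemma~\ref{lem:tripod} gives (ii).

\smallskip\noindent
\textbf{Step 3: Concurrent stops.}
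Let $T=(e_1,e_2,e_3)$ come from a special state $\sigma_2$, say a forward-special one. Let $(\sigma_1,\sigma_2,\sigma_3)$ be the corresponding tripod, with $\sigma_3$ an end of $\Psi^+(\sigma_2)$. By Step~1, the edges $e_1$ and $e_3$ straddle $\sigma_2$, and $e_2$ straddles $\sigma_3$. Thus each of the three segments meets one of the other two lines. If the lines pass through a point $x$, it follows that $x$ lies on all three segments.

If $x\in Q$, then $x$ is an endpoint of each segment, by regularity. Otherwise the segments cross pairwise in their interiors. Write $s_i=s_{\sigma_i}$. A point off the three lines lies in one of the six sectors, so it satisfies $(s_1-s_2)(s_3-s_2)=0$, that is, $s_1s_3=s_1s_2+s_2s_3-1$. Summing with weights gives
\[
X(\sigma_1,\sigma_3)=\xi_-+\xi_+-W+O(1)=-W/3+O(1).
\]
Hence any two neighbors in the cyclic sequence $e_1,e_2,e_3,-e_1,-e_2,-e_3$ have $X=W/3+O(1)$. We choose $c$ to exceed this error, and (iii) follows.
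\end{proof}

By (i), the sign of $D$ cannot be strictly positive on all stops or strictly negative on all of them. So some pair of consecutive stops satisfies the hypothesis of (ii).

\section{Levels in arrangements of planes}

Let $P\subset\bbR^3$ be in general position, with $n\ge n_0$ points, weighted once and for all as above. A \emph{balanced triangle} is a triple of points of $P$ whose plane has weight less than $W/2$ on each open side.

\begin{fact}\label{fact:triangles}
There are $O(\kappa(n))$ balanced triangles, and they can be listed in time $O^*(\kappa(n))$.
\end{fact}
\begin{proof}
Each open side of a balanced triangle has $n/2\pm O(1)$ points. By duality, the triangles are therefore vertices of $O(1)$ levels in an arrangement of $n$ planes. A level of complexity $m$ can be constructed in time $O^*(n+m)$ by the method of Agarwal and Matou\v{s}ek~\cite{AM}, using Chan's dynamic convex hull structure~\cite{Chan10,Chan20}.
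\end{proof}

The directions parallel to a balanced triangle form a great circle, and the projection of $P$ is regular exactly when $u$ lies on none of these circles. The circles are distinct, since each family of parallel planes has only one balanced member.

Call a wall \emph{generic} if it meets the circles transversally, avoids their pairwise intersections, and contains no direction spanned by two points of $P$. All but finitely many walls are generic. The times at which a generic wall meets a circle are its \emph{events}. There are at most two per circle, hence $O(\kappa(n))$ in all.

\begin{fact}\label{fact:local}
The windmill is constant on every connected set of directions that avoids the circles. At an event, one group of at most three consecutive edges and the arcs between them is replaced by another such group, and likewise at the antipodal position. The functions $s$ of the old, new, and two flanking arcs of a group differ only on the three points of the triangle. All other edges and arcs persist.
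\end{fact}
\begin{proof}
A balanced line through exactly two points keeps its partition of the set under a small motion. An unbalanced line through two points stays unbalanced. Two edges cannot exchange places in the cyclic order, because each direction has only one balanced line. This proves the first claim.

At an event, the same reasoning applies to every pair of points except the three pairs on the collinear triangle. The edges spanned by those pairs converge to the line of the triangle, and no other point is near that line.
\end{proof}

We sweep a generic wall from $t=0$ to $t=2\pi$. An edge is \emph{born} at the start or at the event that creates it, and it \emph{lives} until the event that replaces it. There are $O(n^2+\kappa(n))=O(\kappa(n))$ births. A \emph{suspect} is a triple consisting of an edge $e$ and two of the partners that $e$ has just after its birth. Thus there are $O(\kappa(n))$ suspects.

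For a suspect $T$, regarded as three fixed pairs of points, $D(T)$ is a trigonometric polynomial in $t$ of bounded degree. It either vanishes identically or has $O(1)$ zeros. The \emph{breakpoints} of the wall are $t=0$, the events, and the isolated zeros of all suspects.

\begin{lemma}\label{lem:suspects}
A generic wall has $O(\kappa(n))$ breakpoints. Between consecutive breakpoints the list of stops is constant, and so is the sign of $D$ on each stop.
\end{lemma}
\begin{proof}
Only the last claim needs proof. Suppose that a stop $T$ has $D(T)=0$ at a time $t_0$ that is not a breakpoint. We show that $D(T)$ vanishes identically. This is clear if its edges have a common endpoint.

Otherwise, by Theorem~\ref{thm:stops}(iii), the edges are partners of one another at time $t_0$, up to orientation. Let $e$ be the one born last. All three are alive just after the birth of $e$, and they partition $P$ then as they do at time $t_0$. So the other two were already partners of $e$ at that moment. Hence $T$ is a suspect, up to order and orientation. As $t_0$ is not a breakpoint, $D(T)$ vanishes identically.
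\end{proof}

Together with Theorem~\ref{thm:stops}(ii), this proves the combinatorial part of Theorem~\ref{thm:kinetic}.

\section{The algorithm}

We first compute a trace on one wall and then search among the walls.

\paragraph{Sweeping a wall.}
We keep the windmill in a balanced search tree that supports access by rank. By Fact~\ref{fact:local}, each event causes $O(1)$ insertions and deletions, which are determined by the three points of the triangle and the weights on its sides. The initial windmill is found in time $O(n^2\log n)$ by sorting the points around each point. For an arc $i$, the value $s_i(p)$ takes constant time to evaluate, by testing $p$ against a line of the arc at the current time.

The difficulty is that $X(i,\cdot)$ may be constant over long stretches of the windmill, which we cannot afford to walk through. The next lemma lets us skip them.

\begin{lemma}\label{lem:next}
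With $O^*(1)$ amortized time per event, we can answer the following query in time $O^*(1)$: given arcs $i$ and $j$, find the first edge following $j$, or the last edge preceding $j$, that straddles $i$.
\end{lemma}
\begin{proof}
Let $p$ be the pivot of $j$. Consecutive edges share a point, so we want the nearest edge containing a point $q$ with $s_i(q)\ne s_i(p)$. If $p$ is also the pivot of $i$, this is the edge adjacent to $j$. Otherwise we want the nearest edge with a point in a given closed half-plane, which is the projection of a closed half-space of $\bbR^3$.

Take the tree to be weight-balanced. At each node, store the endpoints of the edges below it, as fixed points of $\bbR^3$, in the structure of~\cite{Chan20}. That structure is deterministic, and supports extreme-point queries in polylogarithmic time and updates in polylogarithmic amortized time. Rebuilding it during rebalancing costs another polylogarithmic factor~\cite{WL}. A query then takes $O(\log n)$ extreme-point queries.
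\end{proof}

The \emph{window} of an arc $i$ lists the edges straddling $i$ on which $X(i,\cdot)$ comes within $c+20$ of $W/3$, together with the values of $X(i,\cdot)$ at their ends. It has $O(1)$ entries, by Observation~\ref{obs:X}.

\begin{lemma}\label{lem:window}
With $O^*(1)$ amortized time per event, and $O^*(n^2)$ time for initialization, we can compute the window of any arc in time $O^*(1)$.
\end{lemma}
\begin{proof}
We treat the part of the window after $i$; the other part is symmetric. Let $\psi(i)$ be the last arc $j$ after $i$ with $X(i,j)>\xi_+$, and let $v(i)=X(i,\psi(i))$. Given these, $O(1)$ queries to Lemma~\ref{lem:next} produce the window. The same is true given any arc $j$ after $i$ and the value $X(i,j)$, provided that this value is $W/3+O(1)$.

By Observation~\ref{obs:X}, $\psi$ is cyclically monotone. Among the arcs with a given value of $\psi$, the function $v$ is monotone and takes values in $\frac12\bbZ\cap(\xi_+,\xi_++8]$. So these arcs form $O(1)$ \emph{blocks} of consecutive arcs on which $(\psi,v)$ is constant. We store the blocks in a second search tree. They are initialized by advancing two pointers around the windmill, updating $X$ in constant time per step.

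At an event, $X$ is unchanged on pairs of surviving arcs. Consider a surviving arc $i$. Its pair $(\psi(i),v(i))$ can change only if $\psi(i)$ is a destroyed arc or the arc flanking a replaced group on its earlier side. Such arcs $i$ occupy $O(1)$ blocks. For each of them, the new $\psi(i)$ is that flanking arc or one of the new arcs of the group. The values of $X(i,\cdot)$ on these $O(1)$ candidates follow from $v(i)$ by evaluating $s_i$ on the three points of the triangle. Thus we can evaluate the new pair at any such $i$ in time $O^*(1)$. By monotonicity, $O(1)$ binary searches locate the new blocks.

Finally, let $i'$ be one of the $O(1)$ new arcs, and let $i$ flank its group. We obtain $X(i',\psi(i))=W/3+O(1)$ from $v(i)$, again by inspecting three points. Then $O(1)$ queries to Lemma~\ref{lem:next} give $\psi(i')$ and $v(i')$.
\end{proof}

\begin{lemma}\label{lem:search}
At any regular time of the sweep, we can compute in time $O^*(1)$ the partners of a given edge, and also two consecutive stops with $D(T)D(T')\le0$.
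\end{lemma}
\begin{proof}
Let the edge $e$ lie between the arcs $i$ and $i'$. Its partners occur in the window of $i$. For $\sigma\in e$, the function $X(\sigma,\cdot)$ is a convex combination of $X(i,\cdot)$ and $X(i',\cdot)$, which differ by at most $8$. So the two windows determine the partners of $e$, the special states on $e$, and their stops.

The maps $e^-$ and $e^+$ are cyclically monotone and change exactly at special states, and their values on an arc can be read from its window. A binary search therefore finds the first stop whose middle edge is at or beyond a given rank.

Start with any stop and its reverse; their determinants have product at most $0$. Maintain two stops with this property, and repeatedly halve the range of ranks between them in which further stops may lie. After $O(\log n)$ probes only $O(1)$ stops remain between the two, and we inspect them all.
\end{proof}

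We break all choices in Lemma~\ref{lem:search} by the indices of the points. Its output then depends only on the windmill and on the signs of $D$ on the stops. For a wall that is generic for both $R$ and $B$, the \emph{wall procedure} is as follows.
\begin{enumerate}[Step 1.]
\item Compute and sort the events of both sets.
\item Sweep the wall and list the suspects, using Lemma~\ref{lem:search} at every birth.
\item Compute the remaining breakpoints, and sort all breakpoints together.
\item Sweep again. In each interval between breakpoints, apply Lemma~\ref{lem:search} to each set.
\item Test each piece and each jump of the resulting loop for passing through the origin. If one does, report the solution and stop. Otherwise add up their signed crossings with a fixed ray, which gives the winding number $\omega(a)$.
\end{enumerate}
By Lemma~\ref{lem:suspects} and Theorem~\ref{thm:stops}(ii), the two lines found for a set in Step~4 cross at a centerpoint throughout the interval. This crossing point is a bounded semialgebraic function of $t$, so it has one-sided limits, and we obtain a trace. The procedure takes time $O^*(\kappa(n))$, which completes the proof of Theorem~\ref{thm:kinetic}.

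If one of the sets has fewer than $n_0$ points, we use its lexicographically smallest centerpoint instead. This is a semialgebraic function of $(a,t)$ of constant complexity, and it adds $O(1)$ breakpoints in Step~3.

\paragraph{Searching among the walls.}
We first test the vertical direction. Each set of centerpoints is cut out by half-planes bounded by lines through two points, so angular sorting and linear programming decide in time $O(n^2\log n)$ whether the two sets meet. Suppose that they do not.

For any $a$, write $a^+$ and $a^-$ for $a+\eta$ and $a-\eta$ with $\eta>0$ arbitrarily small. These walls are generic. We can run the wall procedure on them, because each of its tests is a semialgebraic condition on $\eta$ of constant size, whose outcome for small $\eta$ can be decided.

We maintain an interval $(a_1,a_2)$ such that
\begin{equation}\label{eq:inv}
\omega(a_1^+)\ne \omega(a_2^-).
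\end{equation}
By Lemma~\ref{lem:poles}, this holds for $(-\pi/2,\pi/2)$. To \emph{split} at a value $a\in(a_1,a_2)$, we run the wall procedure at $a^-$ and $a^+$. There are three outcomes.
\begin{itemize}
\item One of the runs reports a solution.
\item We find $\omega(a^-)\ne \omega(a^+)$. Then Lemma~\ref{lem:jump} extracts a solution on the wall $a$.
\item We find $\omega(a^-)=\omega(a^+)$. Then one of $(a_1,a)$ and $(a,a_2)$ satisfies~\eqref{eq:inv}, and we keep it.
\end{itemize}

The splitting values are chosen by Megiddo's parametric search~\cite{Meg83}. Consider a batch of $O(\kappa(n))$ tests, each a semialgebraic condition on $a$ of constant size. Their outcomes change at $O(\kappa(n))$ values of $a$. A binary search through these values, with $O(\log n)$ splits, either finds a solution or leaves an interval on which every outcome is constant. We resolve the steps of the wall procedure in this way, in order.

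For Step~1, one batch ensures that the number of events on each circle is constant on $(a_1,a_2)$, and that their times in $[0,2\pi)$ are continuous in $a$. We then sort these times with Batcher's network~\cite{Bat}, which has $O(\log^2n)$ batches of comparisons. Afterwards the events have the same order on all walls of the interval. The regions between consecutive events are connected, so by Fact~\ref{fact:local} the sequence of windmills is the same as well. Step~2 therefore has the same output on all generic walls of the interval, and we run it once, at $a_1^+$.

For Step~3, one batch fixes which suspects vanish identically and makes the remaining breakpoints continuous in $a$. A second run of the sorting network fixes their order. By Lemma~\ref{lem:suspects} and continuity, the sign of $D$ on each stop is now constant in each region between consecutive breakpoints. So Step~4 also has the same output throughout, and we run it once.

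Step~5 is a single batch. After resolving it, either a loop passes through the origin and we have a solution, or $\omega$ has the same value on all generic walls of $(a_1,a_2)$. The latter contradicts~\eqref{eq:inv}. Hence the search always ends with a solution.

\paragraph{Running time.}
The balanced triangles are listed once, in time $O^*(\kappa(n))$. There are $O(\log^2n)$ batches, and therefore $O(\log^3n)$ splits, each taking time $O^*(\kappa(n))$. Every splitting value is defined by $O(1)$ input points, so all tests keep constant size. Lemma~\ref{lem:jump} is used at most once. The total is $O^*(\kappa(n))$, which proves Theorem~\ref{thm:main}.\qed

\appendix
\section{Limit arguments}

\begin{lemma}\label{lem:closed}
The centerpoints of a planar multiset of $n$ points form a compact convex subset of its convex hull. If multisets $Q_m$ converge pointwise to $Q$, and centerpoints $x_m$ of $Q_m$ converge to $x$, then $x$ is a centerpoint of $Q$.
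\end{lemma}
\begin{proof}
A point fails to be a centerpoint exactly when it lies in an open half-plane with fewer than $n/3$ points. This gives the first claim. Suppose that $x$ lies in such a half-plane $h$ for $Q$. Translate the boundary of $h$ slightly inward, so that $x$ is still inside and the points of $Q\setminus h$ are strictly outside. For large $m$, the new half-plane contains $x_m$ and fewer than $n/3$ points of $Q_m$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:jump}
If $\omega(a^-)\ne \omega(a^+)$, then a center-transversal line with direction on the wall $a$ can be found from the two traces in time $O^*(\kappa(n))$.
\end{lemma}
\begin{proof}
For small $\eta>0$, the traces at $a-\eta$ and $a+\eta$ have $O(\kappa(n))$ pieces. Each piece is given by a semialgebraic formula in $(\eta,t)$ of constant size. Merge the two lists of breakpoints, in the order that is valid for small $\eta$. At each merged breakpoint insert a jump, possibly of length zero, in both loops. The two loops now have a common parameterization.

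Their winding numbers differ, so the straight-line homotopy between them passes through the origin. Hence, on some merged piece or at some merged breakpoint, there are a time $t$ and a point $x$ with
\[
x=\sum_{i=1}^4\lambda_ir_i=\sum_{i=1}^4\lambda_ib_i,\qquad \lambda_i\ge0,\qquad \sum_{i=1}^4\lambda_i=1 .
\]
Here the pairs $(r_i,b_i)$ are the one-sided limits of the two traces at time $t$. For each piece and breakpoint, the existence of such data is a condition on $\eta$ of constant size. We test all these conditions and find one that holds for all small $\eta$.

Its witnesses $(\eta,t,x,\lambda_i,r_i,b_i)$, for small $\eta$, form a bounded semialgebraic set of constant complexity. The closure of this set contains a point with $\eta=0$, which we compute in constant time. At that point $r_i\in C_R(a,t)$ and $b_i\in C_B(a,t)$ for all $i$, by Lemma~\ref{lem:closed}. By convexity, $x\in C_R(a,t)\cap C_B(a,t)$, and the line that projects to $x$ is a solution.
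\end{proof}

\end{document}
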